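\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent{\textbf{#1}\ }}{\hfill$\Box$\bigskip}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bp}{\bar{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\claim}[1]{\medskip\textbf{Claim #1.}\ }
\newcommand{\cproof}{\medskip\emph{Proof. }}
\newcommand{\cqed}{\hfill$\square$\medskip}

\begin{document}

\title{Maxima of sums of $Q$-eigenvalues: graphs with bounded clique number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Tur\'an theorem, with sharp first and second order terms, for the
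partial sums of the signless Laplacian spectrum. If $G$ has $e(G)$ edges and
clique number $\omega$, then the $k$ largest eigenvalues of its signless
Laplacian satisfy
\[
q_1+\cdots+q_k\leq e(G)+(1-1/\omega)k^2/2+k+O(\omega^2\sqrt{k}).
\]
Tur\'an graphs with pendant edges attain this bound up to the last term. For
the ordinary Laplacian the bound is false when $\omega\geq19$, but it holds
for all $\omega$ with $2k$ in place of the last two terms.

We also show that for every forbidden subgraph $F$ containing a cycle, the
supremum of $q_1+\cdots+q_k-e(G)$ is asymptotic to the Tur\'an number
$\mathrm{ex}(k,F)$.\medskip

\textbf{Keywords: }\emph{signless Laplacian; sum of eigenvalues; clique
number; Brouwer's inequality; Tur\'an number.}

\textbf{AMS classification: }05C50, 05C35
\end{abstract}

\section{Introduction}

Let $G$ be a graph of order $n$ with $e(G)$ edges, adjacency matrix $A$ and
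diagonal degree matrix $D$. Denote by $q_1\geq\cdots\geq q_n$ the eigenvalues
of its \emph{signless Laplacian} $Q=D+A$, and for $1\leq k\leq n$ put
\[
\sigma_k(G)=q_1+\cdots+q_k.
\]
The corresponding sum for the \emph{Laplacian} $L=D-A$ is denoted by
$\sigma_k^L(G)$.

The effect of the clique number $\omega$ on the first and the last of these
sums is well understood. Since $\sigma_n(G)=2e(G)$, Tur\'an's theorem gives
$\sigma_n(G)\leq(1-1/\omega)n^2$. At the other end, Abreu and Nikiforov
\cite{AbNi13} proved that
\[
\sigma_1(G)\leq2(1-1/\omega)n,
\]
and He, Jin and Zhang \cite{HJZ13} found the extremal graphs for every $n$.

For the sums in between, the central inequality is
\begin{equation}
\sigma_k(G)\leq e(G)+\binom{k}{2}+k. \label{Br}
\end{equation}
It was conjectured for $L$ by Brouwer \cite{BrHa12}, and for $Q$ by Ashraf,
Omidi and Tayfeh-Rezaie \cite{AOT13}. Both conjectures were settled in 2026,
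the first by Kothari and Tudose \cite{KoTu26} and the second by Yuan and Zhang
\cite{YuZh26}.

The term $\binom{k}{2}$ in (\ref{Br}) counts the edges of a complete graph. So
one may ask whether it can be replaced by $t_\omega(k)$, the number of edges
of the $\omega$-partite Tur\'an graph of order $k$. Recall that
$t_\omega(k)$ differs from $(1-1/\omega)k^2/2$ by at most $\omega/8$. The
closest earlier result is due to Lew \cite{Lew26}, who proves it for $L$ and
notes that the proof extends to $Q$. If $e_k(G)$ is the largest number of
edges spanned by $k$ vertices of $G$, then
\begin{equation}
\sigma_k(G)\leq e(G)+e_k(G)+(4k-2)\sqrt{k}, \label{Le}
\end{equation}
and so $\sigma_k(G)\leq e(G)+(1-1/\omega)k^2/2+O(k^{3/2})$. This determines the
quadratic term, but the error is much larger than the linear term of
(\ref{Br}).

Our main result determines the linear term as well.

\begin{theorem}
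\label{mth}There is an absolute constant $C$ such that every graph $G$ with
clique number $\omega$ and order at least $k$ satisfies
\begin{equation}
\sigma_k(G)\leq e(G)+\left(1-\frac1\omega\right)\frac{k^2}{2}+k+C\omega^2\sqrt{k}.
\label{min}
\end{equation}
On the other hand, for all $k\geq\omega\geq2$ and $\varepsilon>0$, some graph
$G$ with clique number $\omega$ has
$\sigma_k(G)>e(G)+t_\omega(k)+k-\varepsilon$.
\end{theorem}

Unlike (\ref{Br}) and (\ref{Le}), this result is specific to $Q$: for every
$\omega\geq19$, the Laplacian requires a larger linear term.

Section 2 contains the tools used throughout. As in \cite{AbNi13}, we first
prove a weaker inequality. It is given in Section 3, holds for both $Q$ and
$L$, and already improves (\ref{Br}) whenever $k>3\omega$. Section 4 treats
graphs of given chromatic number and then proves Theorem \ref{mth}. In Section
5 we lower the exponent $3/2$ in (\ref{Le}) to $4/3$, show that $4/3$ is
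optimal, and solve the problem asymptotically for all hereditary properties
with superlinear Tur\'an function. The Laplacian counterexample is in Section
6.\medskip

For undefined terms see \cite{Bol98}. The vertex and edge sets of $G$ are $V$
and $E$, and $\Gamma(v)$ is the neighborhood of a vertex $v$. The indicator
vector of a set $S$ is $\one_S$, and $a^+=\max\{a,0\}$.

\section{Three lemmas}

Following \cite{KoTu26}, we work with projections. Let $P$ be an orthogonal
projection of rank $k$ on $\mathbb{R}^V$. Set $p_i=P_{ii}$ and
$\bp_i=1-p_i$, and for $i\neq j$ set
\[
x_{ij}=P_{ij},\qquad y_{ij}=p_ip_j,\qquad z_{ij}=\bp_i\bp_j,
\]
\[
w_{ij}=p_i+p_j+2x_{ij}-1=y_{ij}+2x_{ij}-z_{ij}.
\]
Sums over a set of vertices or of unordered pairs are written as $p(S)$,
$w(E)$, $y(E)$, and so on. If $P$ projects onto the span of orthonormal
eigenvectors to $q_1,\ldots,q_k$, then
\begin{equation}
\sigma_k(G)-e(G)=\operatorname{tr}(PQ)-e(G)=w(E). \label{KF}
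\end{equation}
Since $P^2=P$, and both $P$ and $I-P$ are positive semidefinite, we have
\begin{equation}
p(V)=k,\qquad\sum_{j\neq i}x_{ij}^2=p_i\bp_i,\qquad
x_{ij}^2\leq\min\{y_{ij},z_{ij}\}. \label{bas}
\end{equation}
Relations (\ref{KF}) and (\ref{bas}) hold for the Laplacian too, if we put
$x_{ij}=-P_{ij}$ instead.

Finally, let $h_{ij}=x_{ij}^2(1/\bp_i+1/\bp_j)$ if $x_{ij}\neq0$, and
$h_{ij}=0$ otherwise. By (\ref{bas}) these numbers are well defined, and
\begin{equation}
\sum_{i<j}h_{ij}\leq k. \label{hk}
\end{equation}

\begin{lemma}
\label{le1}(a) If $i\notin N\subset V$, then
$\sum_{j\in N}w_{ij}\leq p_i+p(N)$.

(b) If $0<t<1$ and $i\neq j$, then
$4t(1-t)x_{ij}^2\leq(z_{ij}+t^2y_{ij})h_{ij}$.
\end{lemma}

\begin{proof}
(a) If $\bp_i=0$, then $w_{ij}=p_j$. Otherwise
$w_{ij}=p_j+2x_{ij}-\bp_i\leq p_j+x_{ij}^2/\bp_i$, and we sum using
(\ref{bas}).

(b) We may suppose that $x_{ij}\neq0$. With $s=\bp_i+\bp_j$, the assertion
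reads $s+t^2sy_{ij}/z_{ij}\geq4t(1-t)$, which is clear if $s\geq1$. If $s<1$,
then $y_{ij}\geq1-s$ and $z_{ij}\leq s^2/4$ give
\[
s+t^2sy_{ij}/z_{ij}\geq s+4t^2/s-4t^2\geq4t-4t^2.
\]
\end{proof}

Consider a partition $V=V_1\cup\cdots\cup V_r$, with empty classes allowed.
Let $\cK$ be the set of pairs whose vertices lie in different classes. We call
$\cM=\cK\setminus E$ the set of \emph{missing pairs} and $\cI=E\setminus\cK$
the set of \emph{inner edges}. The partition is \emph{admissible} if
$y(\cM)\geq2y(\cI)$.

The next lemma is a weighted form of F\"uredi's stability theorem
\cite{Fur15}. Like that theorem, it is proved by the degree majorization of
Erd\H{o}s \cite{Erd70}.

\begin{lemma}
\label{le2}Every $K_{r+1}$-free graph has an admissible partition into $r$
classes.
\end{lemma}

\begin{proof}
Put $U_1=V$. As long as $U_c\neq\varnothing$, choose $v_c\in U_c$ maximizing
$p(\Gamma(v_c)\cap U_c)$, and put $U_{c+1}=\Gamma(v_c)\cap U_c$ and
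$V_c=U_c\setminus U_{c+1}$. The chosen vertices form a clique, so there are at
most $r$ steps. For $i\in V_c$ we have $p(\Gamma(i)\cap U_c)\leq p(U_{c+1})$,
that is,
\[
p(\Gamma(i)\cap V_c)\leq p(U_{c+1}\setminus\Gamma(i)).
\]
Multiplying by $p_i$ and summing over all vertices, we get
$2y(\cI)\leq y(\cM)$.
\end{proof}

The Grone--Merris inequality, proved by Bai \cite{Bai11}, states that
\begin{equation}
\sigma_l^L(H)\leq\sum_{v\in V(H)}\min\{d(v),l\} \label{GM}
\end{equation}
for every graph $H$ of order at least $l$. We need the following consequence,
a variant of the trace inequality for split graphs in \cite{KoTu26}.

\begin{lemma}
\label{le3}If $S$ and $T$ are disjoint subsets of $V$, then
\[
\sum_{i\in S}\sum_{j\in T}\left(w_{ij}^+-p_j\right)\leq
\langle P\one_S,\one_S\rangle.
\]
\end{lemma}

\begin{proof}
Let $H$ be the graph on $S\cup T$ in which $S$ is a clique, $T$ is
independent, and $i\in S$ is joined to $j\in T$ exactly when $w_{ij}>0$. Let
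$s=|S|$, and let $m$ be the number of edges between $S$ and $T$. By
(\ref{GM}), $\sigma_l^L(H)\leq ls+m$ for all $l$. Hence the positive
eigenvalues of $L(H)-sI$ add up to at most $m$.

Take the principal submatrix of $P$ on $S\cup T$ and change the signs of its
entries between $S$ and $T$. The resulting matrix $P'$ has all its eigenvalues
in $[0,1]$, and therefore
\[
m\geq\operatorname{tr}\left(P'(L(H)-sI)\right)
=m+\sum_{i\in S}\sum_{j\in T}w_{ij}^+-\langle P\one_S,\one_S\rangle-s\,p(T).
\]
\end{proof}

\section{A weaker form of Theorem \ref{mth}}

The following theorem doubles the linear term of (\ref{min}), but has no error
term and covers both matrices. Its proof also describes the graphs that come
close to the bound.

\begin{theorem}
\label{mthx}If $G$ has clique number $\omega$ and order at least $k$, then
\[
\max\left\{\sigma_k(G),\sigma_k^L(G)\right\}\leq
e(G)+\left(1-\frac1\omega\right)\frac{k^2}{2}+2k.
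\]
\end{theorem}

\begin{proof}
Let $P$ be any orthogonal projection of rank $k$, and let $V_1,\ldots,V_r$ be
any admissible partition. Set
\[
\tau=\left(1-\frac1r\right)\frac{k^2}{2},\qquad\Delta=\tau-y(E).
\]
We shall show, for either sign convention for $x_{ij}$, that
\begin{equation}
w(E)\leq\tau+2k-\left(\sqrt{\Delta+z(E)}-\sqrt{k}\right)^2. \label{key}
\end{equation}
In view of (\ref{KF}) and Lemma \ref{le2}, this proves the theorem.

Since $2y(\cK)=k^2-\sum_cp(V_c)^2$, we have
\begin{equation}
\Delta=y(\cM)-y(\cI)+\frac12\sum_{c=1}^r\left(p(V_c)-\frac kr\right)^2.
\label{def}
\end{equation}
By admissibility,
\begin{equation}
y(\cM)\leq2\Delta\qquad\text{and}\qquad y(\cM)+y(\cI)\leq3\Delta. \label{adm}
\end{equation}
For $ij\in E\cup\cM$ define
\[
(\alpha_{ij},\beta_{ij})=
\begin{cases}
(1-y_{ij},\ z_{ij}) & \text{if }ij\in E\cap\cK,\\
(-y_{ij},\ y_{ij}/3) & \text{if }ij\in\cM,\\
(1,\ z_{ij}+y_{ij}/3) & \text{if }ij\in\cI.
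\end{cases}
\]
Then
\begin{equation}
2x(E)=2\sum_{ij\in\cK}y_{ij}x_{ij}+2\sum_{ij\in E\cup\cM}\alpha_{ij}x_{ij}.
\label{spl}
\end{equation}

Let $\mathbf{p}=(p_i)_{i\in V}$, and let $\mathbf{p}_c$ agree with
$\mathbf{p}$ on $V_c$ and vanish elsewhere. Up to sign, the first term on the
right of (\ref{spl}) is the difference of
$\langle P\mathbf{p},\mathbf{p}\rangle$ and
$\sum_c\langle P\mathbf{p}_c,\mathbf{p}_c\rangle$. Both numbers lie between
$0$ and $\sum_ip_i^2\leq k$, so this term is at most $k$.

Next, we check that $\alpha_{ij}^2x_{ij}^2\leq\beta_{ij}h_{ij}$, assuming, as
we may, that $x_{ij}\neq0$. On $E\cap\cK$ this follows from
$(1-y_{ij})^2\leq1-y_{ij}\leq\bp_i+\bp_j$. On $\cM$ it follows from
$1/\bp_i\geq4p_i\geq3y_{ij}$, and on $\cI$ from Lemma \ref{le1}(b) with
$t=1/2$. By (\ref{adm}), the numbers $\beta_{ij}$ add up to at most
$\Delta+z(E)$. Thus the Cauchy--Schwarz inequality and (\ref{hk}) give
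\[
2x(E)\leq k+2\sqrt{k\left(\Delta+z(E)\right)}.
\]
As $w(E)=\tau-\Delta-z(E)+2x(E)$, inequality (\ref{key}) follows.
\end{proof}

Put $b_i=p_i\bp_i$. From now on we number the classes so that $b(V_1)$ is the
largest of the numbers $b(V_c)$, and we set $B=b(V)$ and
$B'=b(V\setminus V_1)$.

\begin{corollary}
\label{cor}If $V_1,\ldots,V_r$ is admissible and $w(E)\geq\tau+k$, then
\[
y(\cM)\leq8k,\qquad\min_cp(V_c)\geq k/r-3\sqrt{k},\qquad BB'\leq16k.
\]
In particular, $B'\leq4\sqrt{k}$.
\end{corollary}

\begin{proof}
By (\ref{key}) we have $\Delta+z(E)\leq4k$, so the first two bounds follow
from (\ref{adm}) and (\ref{def}). Since $b_ib_j\leq\min\{y_{ij},z_{ij}\}$,
\[
\frac{BB'}{2}\leq\frac12\sum_cb(V_c)\left(B-b(V_c)\right)
=\sum_{ij\in\cK}b_ib_j\leq y(\cM)+z(E)\leq2\Delta+z(E)\leq8k.
\]
\end{proof}

\section{Multipartite graphs and proof of Theorem \ref{mth}}

In the previous proof each of the two terms in (\ref{spl}) cost $k$. To pay
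only once, we apply Lemma \ref{le3} to each class separately, over a family of
level sets. Summing the split graph inequality over level sets is an idea of
Kothari and Tudose \cite{KoTu26}, and (\ref{pair}) below is adapted from their
completion of the square. In this section it is essential that $x_{ij}=P_{ij}$.

\begin{lemma}
\label{le4}For every partition of $V$ into $r$ classes,
\[
\sum_{ij\in\cK}w_{ij}^+\leq\tau+k+\sum_{ij\in\cK}x_{ij}^2.
\]
\end{lemma}

\begin{proof}
Write each pair as $ij$ with $p_i\geq p_j$. Then
\begin{equation}
w_{ij}^+\leq y_{ij}+x_{ij}^2+2p_jx_{ij}+(p_i-p_j)\left(w_{ij}^+-p_j\right).
\label{pair}
\end{equation}
Indeed, the right side exceeds the left by $(p_j+x_{ij})^2$ if $w_{ij}\leq0$,
and by $(\bp_i-x_{ij})^2$ if $w_{ij}>0$.

For $\theta\in[0,1]$ let $S=\{i:p_i>\theta\}$ and $S_c=S\cap V_c$. Apply Lemma
\ref{le3} to $S_c$ and $V\setminus(S\cup V_c)$, and sum over $c$. We obtain
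\begin{align*}
\sum_{\substack{ij\in\cK\\i,j\in S}}2x_{ij}
+\sum_{\substack{ij\in\cK\\i\in S,\ j\notin S}}\left(w_{ij}^+-p_j\right)
&\leq\sum_{\substack{ij\in\cK\\i,j\in S}}2x_{ij}
+\sum_c\langle P\one_{S_c},\one_{S_c}\rangle\\
&=\langle P\one_S,\one_S\rangle\leq|S|.
\end{align*}
Integration over $\theta$ gives
\[
\sum_{ij\in\cK}\left(2p_jx_{ij}+(p_i-p_j)\left(w_{ij}^+-p_j\right)\right)\leq
p(V)=k.
\]
It remains to sum (\ref{pair}) over $\cK$ and to note that $y(\cK)\leq\tau$.
\end{proof}

For the chromatic number we now get an error term that depends only on $k$.

\begin{theorem}
\label{chr}If $G$ has chromatic number $\chi$ and order at least $k$, then
\[
\sigma_k(G)\leq e(G)+\left(1-\frac1\chi\right)\frac{k^2}{2}+k+3\sqrt{k}.
\]
\end{theorem}

\begin{proof}
Take $P$ as in (\ref{KF}). The color classes form an admissible partition with
$r=\chi$, and we may suppose that $w(E)\geq\tau+k$. By (\ref{bas}), the sum
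$\sum_{ij\in\cK}x_{ij}^2$ is at most $B/2$. It is also at most $B'$, because
every pair in $\cK$ has a vertex outside $V_1$. By Corollary \ref{cor} it is
therefore at most $\sqrt{8k}$, and Lemma \ref{le4} applies.
\end{proof}

To pass to the clique number, we shall modify the partition so that the inner
edges contribute hardly more than is lost on the missing pairs.\medskip

\begin{proof}[Proof of Theorem \ref{mth}]
We may suppose that $r=\omega\geq2$. If $\sqrt{k}<6r^2$, then (\ref{min})
follows from Theorem \ref{mthx}, so let $\sqrt{k}\geq6r^2$. All implied
constants in this proof are absolute.

Take $P$ as in (\ref{KF}). Keeping $P$ fixed, delete all edges with
$w_{ij}\leq0$. The graph stays $K_{r+1}$-free and $w(E)$ does not decrease, so
it is enough to show for the new graph that
\begin{equation}
w(E)\leq\tau+k+O(r^2\sqrt{k}). \label{goal}
\end{equation}
Choose an admissible partition $V_1,\ldots,V_r$ of this graph. We may suppose
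that $w(E)\geq\tau+k$, so Corollary \ref{cor} applies.

For a vertex $v$, let $m(v)$ be the sum of $p_u$ over all $u$ with
$uv\in\cM$. Then
\begin{equation}
\sum_vp_vm(v)=2y(\cM)\leq16k. \label{mv}
\end{equation}
Hence the set $X=\{v:m(v)>k/(4r)\}$ satisfies $p(X)\leq64r$.

Call $v$ \emph{heavy} if $p_v>1/4$. Every edge $ij$ has a heavy end, since
$0<w_{ij}\leq(\sqrt{p_i}+\sqrt{p_j})^2-1$. Let $W$ be the set of heavy vertices
$v$ such that $m(v)\leq\sqrt{k}$, and either $v\in V_1$ or $\bp_v\leq1/400$.
Note that $W\cap X=\varnothing$.

By (\ref{mv}), at most $64\sqrt{k}$ heavy vertices have $m(v)>\sqrt{k}$. A
heavy vertex with $\bp_v>1/400$ has $b_v>1/1600$, so at most $1600B'$ of these
lie outside $V_1$. Consequently,
\begin{equation}
\text{only }O(\sqrt{k})\text{ heavy vertices lie outside }W. \label{few}
\end{equation}
Let $\cF$ be the graph formed by the missing pairs contained in $W$. We
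continue in five steps.

\claim{1}Suppose that $J\subset\{1,\ldots,r\}$, and that $N_c\subset V_c$ and
$p(N_c)\geq3\sqrt{k}$ for every $c\in J$. Then some clique has a vertex in
each of the sets $N_c$.

\cproof Choose independently one vertex from each $N_c$, taking $u$ with
probability $p_u/p(N_c)$. The expected number of missing pairs among the
chosen vertices is at most $y(\cM)/(9k)<1$.\cqed

\claim{2}All pairs in $\cF$ have $w_{ij}>1/7$, and $\cF$ has a vertex cover
$Z$ with
\[
p(Z)\leq w(\cF)+O(\sqrt{k}).
\]

\cproof Every pair in $\cF$ has an end outside $V_1$. Fix such an end $i$ and
let $u$ be the other one. By (\ref{bas}),
\begin{equation}
w_{ui}\geq p_u-\bp_i-2\sqrt{\bp_u\bp_i}
>\frac14-\frac1{400}-\frac1{10}>\frac17. \label{wui}
\end{equation}
Let $Z_1$ be the set of vertices outside $V_1$ with degree at least $14$ in
$\cF$. At least $7|Z_1|$ pairs of $\cF$ meet $Z_1$, and they contribute at
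least $|Z_1|\geq p(Z_1)$ to $w(\cF)$.

For each pair $ui\in\cF$ disjoint from $Z_1$, put the end $u$ into a set
$Z_2$. Then $Z=Z_1\cup Z_2$ covers $\cF$. For each $u\in Z_2$ select one pair
$u\,i(u)$ that placed it there. The selected pairs are distinct, and no vertex
occurs as $i(u)$ more than $13$ times. Heavy vertices satisfy
$\bp_v\leq4b_v$, so
\[
\sum_{u\in Z_2}\bp_{i(u)}\leq52B'\qquad\text{and}\qquad
\sum_{u\in Z_2}\bp_u\leq4B.
\]
Now (\ref{wui}) and the Cauchy--Schwarz inequality give
\[
p(Z_2)\leq\sum_{u\in Z_2}w_{u\,i(u)}+52B'+2\sqrt{208BB'}.
\]
The last two terms are $O(\sqrt{k})$ by Corollary \ref{cor}.\cqed

\claim{3}For every vertex $v$ there is an index $c=c(v)$ such that
\[
p(\Gamma(v)\cap V_c)\leq(r+3)\sqrt{k}\qquad\text{and}\qquad
\Gamma(v)\cap V_c\cap W\subset Z.
\]

\cproof Suppose that there is none, and let $J$ be the set of indices for
which the first condition fails. For each $c\notin J$ choose
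$u_c\in(\Gamma(v)\cap V_c\cap W)\setminus Z$. These vertices form a clique,
because $Z$ covers $\cF$. For $c\in J$, let $N_c$ be the set of vertices of
$V_c$ joined to $v$ and to all chosen vertices. Since $m(u)\leq\sqrt{k}$ on
$W$, we have $p(N_c)\geq3\sqrt{k}$. Claim 1 now yields a $K_r$ in $\Gamma(v)$,
which is impossible.\cqed

Define a new partition by $V_c'=\{v:c(v)=c\}$, and let $\cK'$ and $\cI'$ be
the analogs of $\cK$ and $\cI$ for it.

\claim{4}The vertices outside $X$ stay in their classes, and
$y(\cI')=O(r^2\sqrt{k})$.

\cproof If $v\in V_a\setminus X$ and $c\neq a$, then
\[
p(\Gamma(v)\cap V_c)\geq\frac{3k}{4r}-3\sqrt{k}
\geq\left(\frac{9r}{2}-3\right)\sqrt{k}>(r+3)\sqrt{k}.
\]
Hence $c(v)=a$. Likewise, if $u,v\in V_a\setminus X$ and $c\neq a$, then
\[
p(\Gamma(u)\cap\Gamma(v)\cap V_c)\geq\frac{k}{2r}-3\sqrt{k}\geq3\sqrt{k}.
\]
By Claim 1 the common neighborhood of $u$ and $v$ contains a $K_{r-1}$, so $u$
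and $v$ are not adjacent. Thus every edge of $\cI'$ meets $X$. As
$V_c'\subset V_c\cup X$, Claim 3 gives
\[
y(\cI')\leq\sum_{v\in X}p_v\,p\left(\Gamma(v)\cap V_{c(v)}'\right)
\leq64r\left((r+3)\sqrt{k}+64r\right),
\]
as required.\cqed

\claim{5}We have $w(\cI')\leq w(\cF)+O(r^2\sqrt{k})$.

\cproof Assign each edge $ij\in\cI'$ to a heavy end, say $i$. If $i\in W$,
then $i$ has stayed in its class, so
$i\in\Gamma(j)\cap V_{c(j)}\cap W\subset Z$. Thus edges are assigned only to
vertices of $Z$ and to heavy vertices outside $W$. Apply Lemma \ref{le1}(a) at
each of these vertices, noting that $p_j\leq4y_{ij}$ when $i$ is heavy. By
(\ref{few}),
\[
w(\cI')\leq p(Z)+O(\sqrt{k})+4y(\cI'),
\]
and Claims 2 and 4 finish the proof.\cqed

The pairs in $\cF$ avoid $X$, so they belong to $\cK'\setminus E$. They also
have $w_{ij}>0$. Therefore, by Lemma \ref{le4} and Claim 5,
\[
w(E)\leq\sum_{ij\in\cK'}w_{ij}^+-w(\cF)+w(\cI')
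\leq\tau+k+\sum_{ij\in\cK'}x_{ij}^2+O(r^2\sqrt{k}).
\]
Every pair in $\cK'$ meets $(V\setminus V_1)\cup X$. By (\ref{bas}), the last
sum is thus at most $B'+p(X)\leq4\sqrt{k}+64r$. This proves (\ref{goal}), and
with it (\ref{min}).

For the lower bound, suppose that a vertex $v$ has $N$ pendant neighbors and
$d$ other neighbors. The vector equal to $N$ at $v$, to $1$ at the pendant
neighbors and to $0$ elsewhere has Rayleigh quotient
\begin{equation}
d(v)+1-\frac{d}{N+1} \label{pen}
\end{equation}
with respect to $Q$. Let $G$ arise from the $\omega$-partite Tur\'an graph of
order $k$ by attaching $N$ pendant vertices to each vertex. The $k$ vectors
just described are orthogonal, so by Ky Fan's maximum principle $\sigma_k(G)$
is at least the sum of their Rayleigh quotients. This sum equals
\[
e(G)+t_\omega(k)+k-\frac{2t_\omega(k)}{N+1},
\]
and it remains to take $N$ large.
\end{proof}

\section{Graph properties}

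For arbitrary graphs, Lemma \ref{le1} gives the following improvement of
(\ref{Le}). The averaging over sets of $k$ vertices in the proof corresponds
to the use of compound matrices in \cite{Lew26}.

\begin{theorem}
\label{gen}If $G$ has order at least $k$ and $e_k=e_k(G)$, then
\[
\max\left\{\sigma_k(G),\sigma_k^L(G)\right\}\leq
e(G)+e_k+\left(k^2e_k\right)^{1/3}+2k.
\]
In particular, $\sigma_k(G)\leq e(G)+e_k(G)+O(k^{4/3})$. For infinitely many
$k$ there is a graph with $\sigma_k(G)>e(G)+e_k(G)+k^{4/3}/8$.
\end{theorem}

\begin{proof}
Take $P$ as in (\ref{KF}) and write $P=UU^T$, where $U$ has $k$ orthonormal
columns. For a set $S$ of $k$ vertices, let $\pi_S$ be the squared minor of
$U$ on the rows $S$. If $\Lambda$ is diagonal with entries $\lambda_i$, the
Cauchy--Binet formula gives
\[
\sum_S\pi_S\prod_{i\in S}(1+\lambda_i)=\det\left(U^T(I+\Lambda)U\right)
=\det(I+\Lambda P).
\]
Comparing coefficients, we find that $\sum_S\pi_S=1$ and
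$\sum_{S\ni i,j}\pi_S=y_{ij}-x_{ij}^2$. Hence
\[
y(E)=\sum_S\pi_S\,e(G[S])+\sum_{ij\in E}x_{ij}^2\leq e_k+\frac k2.
\]
For $0<t\leq1/2$, Lemma \ref{le1}(b) and the AM--GM inequality imply that
\[
2x_{ij}-z_{ij}\leq t^2y_{ij}+\frac{h_{ij}}{4t(1-t)}
\leq t^2y_{ij}+\left(\frac1{4t}+\frac12\right)h_{ij}.
\]
Sum over $E$, use (\ref{hk}), and choose $t$ so that $8t^3=k/(e_k+k)$. This
gives
\[
w(E)\leq e_k+k+t^2(e_k+k)+\frac{k}{4t}
=e_k+k+\frac34\left(k^2(e_k+k)\right)^{1/3},
\]
and the upper bound follows for both matrices.

For every odd prime power $u$, Taylor \cite{Tay77} constructed a strongly
regular graph $G$ of order $u^3$ and degree $d=(u-1)(u^2+1)/2$, whose least
adjacency eigenvalue is $-(u^2+1)/2$, with multiplicity $u(u-1)$. Put
$l=(u^2+1)/2$ and $k=u^3-l$. The $l$ smallest eigenvalues of $Q$ equal $d-l$,
while any $l$ vertices meet at least $ld-\binom l2$ edges. Thus
\[
\sigma_k(G)-e(G)-e_k(G)\geq l^2-\binom l2>\frac{u^4}{8}>\frac{k^{4/3}}{8}.
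\]
\end{proof}

Let $\cP$ be a \emph{hereditary property}, that is, a class of graphs closed
under isomorphism and vertex deletion. Suppose that $\cP$ has members of every
order. Let $\mathrm{ex}(k,\cP)$ be the largest number of edges in a member of
order $k$, and put
\[
s(k,\cP)=\sup\left\{\sigma_k(G)-e(G):G\in\cP,\ |G|\geq k\right\}.
\]
Graphs of order $k$ show that $s(k,\cP)\geq\mathrm{ex}(k,\cP)$. On the other
hand, $e_k(G)\leq\mathrm{ex}(k,\cP)$ for all $G\in\cP$. So Theorem \ref{gen}
has the following consequence, which holds for the Laplacian as well.

\begin{corollary}
If $\mathrm{ex}(k,\cP)/k\rightarrow\infty$, then
\[
\lim_{k\rightarrow\infty}\frac{s(k,\cP)}{\mathrm{ex}(k,\cP)}=1.
\]
\end{corollary}

The corollary applies to the $F$-free graphs whenever $F$ contains a cycle,
including bipartite $F$ whose Tur\'an number is unknown. For example, for
$C_4$-free graphs it gives $s(k,\cP)=(1/2+o(1))k^{3/2}$. In this case
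(\ref{Le}) and the degree bounds of \cite{Lew25} give only the order of
magnitude.

\section{The Laplacian}

When $r=2$, Lemma \ref{le4} holds also with $x_{ij}=-P_{ij}$, since we may
change the signs of the coordinates in one class. The rest of the proof of
(\ref{min}) does not depend on the sign convention. Hence (\ref{min}) is true
for the Laplacian of a triangle-free graph. For large clique number it fails.

\begin{proposition}
For every $r\geq19$ there is $c_r>0$ with the following property. If $2r$
divides $k$, then some $r$-partite graph $G$ with clique number $r$ satisfies
\[
\sigma_k^L(G)\geq e(G)+\left(1-\frac1r\right)\frac{k^2}{2}+(1+c_r)k.
\]
\end{proposition}

\begin{proof}
Let $a=k/r$ and $\rho=r-2$, and let $t$ be a positive integer. Start with a
complete $r$-partite graph on a set $S$, with classes $S_1,\ldots,S_r$ of size
$a$. For $c=1,2$, add a set $T_c$ of $ta$ vertices, each joined exactly to
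$S\setminus S_c$. Let $U$ consist of $S_1$, $S_2$ and half of every other
class. To obtain $G$, attach $N$ pendant vertices to each vertex of
$S\setminus U$.

Let $L'$ be the principal submatrix of $L(G)-(k-a)I$ on $U\cup T_1\cup T_2$.
Let $\lambda$ and $\eta$ be the positive roots of
\[
\lambda(\lambda+t+1)=t,\qquad\eta\left(4t+3+\rho(\eta-1)\right)=4t+4.
\]
Direct substitution gives two eigenvectors of $L'$. The first takes the values
$\lambda,-\lambda,-1,1$ on $S_1,S_2,T_1,T_2$, vanishes elsewhere, and has
eigenvalue $-a\lambda$. The second equals $1$ on these four sets and $\eta$ on
the rest of $U$, and has eigenvalue $-a(1+\rho\eta/2)$. Since
$\lambda=1-2/t+O(t^{-2})$ and $\eta=1+1/(4t)+O_r(t^{-2})$, the two eigenvalues
add up to $-|U|-\gamma a$, where
\[
\gamma=\frac{\rho-16}{8t}+O_r(t^{-2}).
\]
Fix $t=t(r)$ so that $\gamma>0$.

The vectors that are constant on $T_1$ and on $T_2$ form an invariant subspace
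of $L'$ of dimension $|U|+2$, on which $L'$ has trace
$\sum_{v\in U}(d(v)-k+a)$. Within this subspace take the orthogonal complement
of the two eigenvectors. It has dimension $|U|$, and the compression of $L(G)$
to it has trace
\[
\sum_{v\in U}(d(v)+1)+\gamma a.
\]
For each $v\in S\setminus U$ add the vector used in (\ref{pen}), with $-1$ at
the pendant vertices. Its Rayleigh quotient with respect to $L$ is again
(\ref{pen}). By Ky Fan's principle, as $N\rightarrow\infty$,
\[
\sigma_k^L(G)\geq\sum_{v\in S}(d(v)+1)+\gamma a-o(1)
=e(G)+t_r(k)+k+\gamma a-o(1).
\]
So we may take $c_r=\gamma/(2r)$.
\end{proof}

\textbf{Concluding remarks}\medskip

We expect that the last term in (\ref{min}) is unnecessary, and that every
graph with clique number $\omega$ satisfies
\[
\sigma_k(G)\leq e(G)+t_\omega(k)+k.
\]
For $k\leq\omega$ this is the theorem of Yuan and Zhang \cite{YuZh26}. For
$k>\omega$ we have proved it only up to the error term in (\ref{min}).

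For the Laplacian and fixed $\omega\geq19$, the best coefficient of the linear
term lies in $(1,2]$. We do not know its value, nor the smallest $\omega$ for
which it exceeds $1$.

\end{document}
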